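# Truly Subquadratic LCF and Sublinear-Time Indexing with $O(\log n)$ Mismatches

Claude

*Autonomous unpublished manuscript*

## Abstract

The Longest Common Factor with $k$ Mismatches ($\mathrm{LCF}_k$) problem asks for two longest factors, one from each of two strings of length at most $n$, that differ in at most $k$ positions. The known exact algorithms for it, and the known text indexes for $k$ mismatches, gain no polynomial factor over exhaustive search once $k$ exceeds a small multiple of $\log n$.

We show that a polynomial gain is possible for every $k=O(\log n)$. For $k\le c\log n$, we give an index of $O(n)$ words that counts the $k$-mismatch occurrences of a pattern of any length $m$ in $\tilde O(m+n^{1-\varepsilon})$ expected time, where $\varepsilon=\Omega(1/(c\log c)^2)$. It yields an $\tilde O(n^{2-\varepsilon})$-time, linear-space algorithm for $\mathrm{LCF}_k$. Under the Orthogonal Vectors conjecture, this range of $k$ cannot be enlarged. For arbitrary $k$, we find a solution of length at least $\ell$ in $\tilde O(n+(nk/\ell)^2)$ time, and we prove a matching lower bound under the same conjecture.

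## 1 Introduction

A longest common factor of two strings can be found in linear time with a suffix tree. The same tree finds a pattern in a text without scanning the text. A basic question of approximate string matching is how many mismatches can be allowed before exhaustive search becomes unavoidable in these two tasks.

Flouri et al. [17] solve $\mathrm{LCF}_k$ in $O(n^2)$ time for every $k$. For constant $k$, Thankachan et al. [27] gave an $O(n\log^k n)$-time algorithm. Charalampopoulos et al. [9] showed that linear time suffices if the solution has length $\ell=\Omega(\log^{2k+2}n)$. These results were improved to $O(n\log^{k-1/2}n)$ and $O(n+n\log^{k+1}n/\ell)$ in [10].

All three papers build on the errata trees of Cole et al. [15], the standard worst-case index for $k$ mismatches. The space of this index has recently been reduced [7, 21]. The technique makes up to $2^k\binom{\log n+k}{k}$ modified copies of each string [9], a number that exceeds $n$ already for $k=\frac14\log n$.

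Other approaches do not cover $k=\Theta(\log n)$ either. The algorithm of Abboud et al. [1] takes $k^{1.5}n^2/2^{\Omega(\sqrt{(\log n)/k})}$ time. Grabowski's $O(n^2k/\ell)$ bound [18] helps only for long solutions. Offline Hamming nearest neighbours can be found in truly subquadratic time [2, 3], but for strings of *length* $O(\log n)$, whereas our factors may have any length.

Conditional lower bounds for $k=\Theta(\log n)$ are known for both $\mathrm{LCF}_k$ [23] and indexing [14]. In them, the constant in $\Theta(\cdot)$ depends on the exponent being ruled out. They therefore leave open what happens for $k=c\log n$ with $c$ fixed. They are stated under SETH, whose refutation was announced in October 2026. However, the reduction in [23] needs only the following conjecture, which remains open (see [13]).

**Orthogonal Vectors (OV) conjecture.** For every $\eta>0$ there is $C$ such that no randomized $O(N^{2-\eta})$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^{C\log N}$ contain an orthogonal pair.

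### 1.1 Our Contribution

We study two problems. The second was introduced in [9].

> **$k$-Mismatch Indexing**
> **Input:** A text $T$ of length $n$.
> **Query:** Given a pattern $P$ of length $m$, count or report the length-$m$ factors of $T$ within Hamming distance $k$ of $P$.

> **$\mathrm{LCF}_k(X,Y,\ell)$**
> **Input:** Strings $X,Y$ of length at most $n$, and integers $k,\ell\ge1$.
> **Output:** The length $\mathrm{LCF}_k(X,Y)$ of a longest common factor with at most $k$ mismatches, or the information that it is below $\ell$.

For every constant $c$ and $k\le c\log n$, we obtain a linear-space index with truly sublinear counting time (Theorem 8). We also obtain a truly subquadratic, linear-space algorithm for $\mathrm{LCF}_k$ (Theorem 9). Both are exact, work over integer alphabets, and avoid fast matrix multiplication. Thus, under the OV conjecture, $k=O(\log n)$ is precisely the range in which exhaustive search can be beaten by a polynomial factor.

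Beyond this range, we determine the exponent of $\mathrm{LCF}_k(X,Y,\ell)$ under the conjecture (Theorems 11 and 12). In particular, the problem takes near-linear time for every $k$ once $\ell\ge k\sqrt n$.

We do not improve the bounds for constant $k$, and we do not treat edit distance.

**Toolbox.**

- Sketches [24] estimate a distance, and a low-degree polynomial recovers the exact value from a good estimate. This combination is due to Alman and Williams [3, 4]. Their algorithm evaluates a separate polynomial for each small group of strings, which pays off only for a batch of queries. We instead *list* the strings whose estimates are bad. The remaining strings can then be treated in very large groups, through precomputed moments.
- Random centres turn long factors into sets of size $O(k)$, which makes the moments computable. Factors far from all centres are found by projecting suffixes, as in [5, 23], with the covering masks of Pagh [26].
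- Function inversion [16, 20, 25] compresses all our tables to linear space. It was applied to implicit sets in [6] and to indexing with mismatches in [7].
- For arbitrary $k$, we combine the structure theorem of [12] with counting of aligned deviations from a period, in the spirit of [11].

## 2 Preliminaries

We use the word RAM with $\Theta(\log n)$-bit words, and a letter fits in a word. Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $n$. Our randomized structures always answer correctly. Their expected query times hold for every query chosen independently of their random bits.

We write $d_H$ for Hamming distance, $U[i..]$ for a suffix of $U$, and $T_i^m$ for the length-$m$ factor of $T$ starting at $i$. By $\mathrm{LCP}_d(U,V)$ we denote the greatest length of prefixes of $U$ and $V$ at Hamming distance at most $d$. The following fact is a standard application of suffix trees and matching statistics.

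**Fact 1** (see [19])**.** In $\tilde O(n)$ time one can build an $O(n)$-space structure that answers $\mathrm{LCP}_0$ queries on suffixes of $T$ in constant time. After $\tilde O(m)$-time preprocessing of $P$, it also answers them between a suffix of $P$ and a suffix of $T$. Hence the mismatches of two such suffixes can be listed from left to right in constant time each.

Until the end of Section 6, we fix a constant $\gamma\in(0,\frac12]$ and a number $c\in[2,\log n]$. Hidden constants may depend on $\gamma$ but not on $c$, and $n$ is sufficiently large. We set
$$k=\lfloor c\log n\rfloor,\qquad b=\Big\lfloor \frac{\gamma}{12}\log n\Big\rfloor,\qquad W=2^b.$$
Let $D$ be the power of two in $[66k,132k)$, and let
$$r=\Big\lfloor\frac{b}{16\log(D/b)}\Big\rfloor,\qquad \rho=2\exp\Big(-\frac{br^2}{512D^2}\Big).$$
Since $D/b=\Theta(c)$, we have $r=\Theta(\log n/\log c)$, and so
$$\rho=2n^{-\Theta(1/(c\log c)^2)}.\tag{1}$$
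Put $x=D/b\ge32$. Then $6r+2\le 8r\le b/(2\log x)$ and $2e\log x\le x$. Therefore
$$\sum_{j\le 6r+2}\binom Dj\le\Big(\frac{eD}{8r}\Big)^{8r}\le(2ex\log x)^{b/(2\log x)}\le W.\tag{2}$$

### 2.1 Sketches

All our sets lie in a universe of size $n^{O(1)}$.

**Lemma 2** (cf. [24])**.** There are a random map $s$ from sets of size at most $D$ to $\{0,1\}^b$ and a function $\mathrm{est}$ such that, for any two such sets $F,Q$,
$$\Pr\Big[\,\big|\mathrm{est}(s(F),s(Q))-|F\triangle Q|\big|>r\Big]\le\rho.$$
Both take $\tilde O(1)$ space and evaluation time.

*Proof.* Each bit has its own $2D$-wise independent hash function into $[0..8D)$. The bit is the parity of the number of elements hashed to $0$. If $|F\triangle Q|=\Delta$, then the bits of the two sketches differ independently, each with probability
$$\varphi(\Delta)=\tfrac12\big(1-(1-\tfrac1{4D})^\Delta\big).$$
For $\Delta\le 2D$ we have $\varphi(\Delta+1)-\varphi(\Delta)\ge 1/(16D)$.

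Let $f$ be the observed fraction of differing bits, and let $\mathrm{est}$ return an integer $\Delta'\in[0..2D]$ minimizing $|\varphi(\Delta')-f|$. An error greater than $r$ implies $|f-\varphi(\Delta)|>r/(32D)$. By Hoeffding's inequality, this has probability at most $\rho$. ∎

### 2.2 Implicit tables

An *implicit table* is a sequence of keys $K_1,\dots,K_M$ that are not stored but can be compared in $\tilde O(1)$ time, given their indices. We order them by key, breaking ties by index. A *select* query returns the index of the $j$-th key in this order. A *rank* query counts the keys below a given one, which must also be comparable with them in $\tilde O(1)$ time.

**Lemma 3** (cf. [6, 16])**.** Let $1\le V\le n^{1/3}$. An implicit table with $\tilde O(nV)$ keys has an $O(n)$-word representation that answers rank and select queries in $\tilde O(V^3)$ time. It can be built in $\tilde O(nV^3)$ expected time and $O(n)$ space.

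A proof is given in the appendix. Our keys are tuples in lexicographic order, and unused indices receive the key $+\infty$. Two rank queries thus count the keys with a given prefix, and select queries list them.

## 3 The Distance Histogram Problem

The core of the index is the following problem on sets.

> **Distance Histogram Problem**
> **Input:** Items $1,\dots,N$, where $N=\tilde O(n)$. Item $i$ has a label and a set $F_i$ of size at most $D$, both computable from $i$ in $\tilde O(1)$ time. The label determines $|F_i|$.
> **Query:** Given a label $\Lambda$ and a set $Q$ of size at most $D$, return, for every $\Delta$, the number of items with label $\Lambda$ and $|F_i\triangle Q|=\Delta$.

**Lemma 4.** Suppose that $\rho\le\frac12$. After $\tilde O(nW^3)$ expected time, and using $O(n)$ space, a query can be answered in $\tilde O(W^5+\rho N_\Lambda)$ expected time. Here $N_\Lambda$ is the number of items with label $\Lambda$.

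*Proof.* Draw independent sketch maps $s_0,\dots,s_t$, where $t=\lceil2\log (N+1)\rceil$. Denote the label of item $i$ by $\Lambda_i$. We build two implicit tables.

- Table $A$ has a key $(j,\Lambda_i,s_0(F_i),s_j(F_i))$ for every item $i$ and every $j\in[1..t]$. Lemma 3 applies with $V=1$.
- Table $B$ has a key $(\Lambda_i,s_0(F_i),S)$ for every item $i$ and every $S\subseteq F_i$ with $|S|\le 6r+2$. The index of this key consists of $i$ and the ranks of the elements of $S$ within $F_i$. By (2), there are at most $W$ possible sets of ranks, and we store a list of them. Lemma 3 applies with $V=W$.

Consider a query $(\Lambda,Q)$ and the items labelled $\Lambda$. Let
$$e_j(i)=\mathrm{est}(s_j(F_i),s_j(Q)).$$
Call this estimate *accurate* if it is within $r$ of $|F_i\triangle Q|$. Call item $i$ *exceptional* if $|e_j(i)-e_0(i)|>2r$ for some $j$, and *ordinary* otherwise. An exceptional item has an inaccurate estimate. So the expected number of exceptional items is at most $(t+1)\rho N_\Lambda$.

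We treat each of the $W$ classes $C_\sigma=\{i:\Lambda_i=\Lambda,\ s_0(F_i)=\sigma\}$ separately. All items of a class have the same estimate $e_0$ and the same set size $f$. It suffices to find the histogram of $y_i=|F_i\cap Q|$, because $|F_i\triangle Q|=f+|Q|-2y_i$.

*Step 1: exceptional items.* For each $j\in[1..t]$ and $\sigma'\in\{0,1\}^b$ with $|\mathrm{est}(\sigma',s_j(Q))-e_0|>2r$, list the items with key $(j,\Lambda,\sigma,\sigma')$ in $A$. This produces exactly the exceptional items of the class, each at most $t$ times. We process an item only for the least $j$ that makes it exceptional, and we compute its $y_i$ directly.

*Step 2: moments.* For $j\le6r+2$, double counting gives
$$\sum_{i\in C_\sigma}\binom{y_i}{j}=\sum_{S\subseteq Q,\ |S|=j}\big|\{i\in C_\sigma:S\subseteq F_i\}\big|.$$
By (2), all the right-hand sides together require at most $W$ counts in $B$. We subtract the contributions of the exceptional items. The polynomials $\binom yj$ for $j\le 6r+2$ span all polynomials of degree at most $6r+2$. Hence we can now compute $\sum p(y_i)$ over the ordinary items for any such polynomial $p$.

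*Step 3: interpolation.* Let
$$Z=\{y\in\mathbb Z:\ \big|f+|Q|-2y-e_0\big|\le3r\},$$
so that $|Z|\le3r+1$. Compute the sum for $p(y)=\prod_{a\in Z}(y-a)^2$. It vanishes if and only if $y_i\in Z$ for all ordinary items.

If it vanishes, then for each $a\in Z$ the sum for
$$p_a(y)=\prod_{a'\in Z\setminus\{a\}}\frac{y-a'}{a-a'}$$
is the number of ordinary items with $y_i=a$. Otherwise, we list the whole class using $A$ and compute its histogram directly. The answer is correct in either case, and all numbers involved have $\tilde O(1)$ bits.

*Running time.* An ordinary item with at least one accurate estimate has its true distance within $3r$ of $e_0$, and so $y_i\in Z$. A whole class is therefore listed only if all $t+1$ estimates of some item are inaccurate. This has probability at most $N2^{-t}\le 1/N$, so it adds $\tilde O(1)$ expected time. Over all classes, Step 1 takes $\tilde O(W^2+\rho N_\Lambda)$ expected time, and the remaining work takes $\tilde O(W\cdot W\cdot W^3)$ time. ∎

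## 4 Reduction of indexing to distance histograms

Draw $W^5$ positions of $T$ uniformly and independently, and call them *centres*. For each position $i$, let
$$\lambda(i)=\max_{z\text{ a centre}}\mathrm{LCP}_{32k}(T[i..],T[z..]),$$
and let $z(i)$ attain the maximum. We compute and store these values in $\tilde O(nW^5)$ time and $O(n)$ space.

For a pattern length $m$, position $i$ is *covered* if $m\le\lambda(i)$, and *isolated* if $\lambda(i)<m\le n-i+1$. To support reporting, we also divide the positions into *blocks* of $W^{11}$ consecutive positions.

**Lemma 5.** Suppose that $\rho\le\frac12$. In $\tilde O(nW^3)$ further expected time and $O(n)$ space, one can build a structure with the following property. Given a preprocessed pattern $P$, it counts the covered positions $i$ with $d_H(P,T_i^m)=d$, for every block and every $d\le k$, in $\tilde O(n/W+\rho n)$ total expected time.

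*Proof.* For strings $U,V$ of equal length, let
$$E(U,V)=\{(a,U[a])\}_a\ \triangle\ \{(a,V[a])\}_a .$$
Then
$$|E(U,V)|=2d_H(U,V)\qquad\text{and}\qquad E(U,V)\triangle E(U',V)=E(U,U').\tag{3}$$

Fix $i$. As $m$ runs through $[1..\lambda(i)]$, the set $F=E(T_i^m,T_{z(i)}^m)$ takes at most $32k+1$ values. Each value has size at most $64k$ and is taken on an interval of lengths. Split each of these intervals into $O(\log n)$ dyadic intervals. For each resulting interval $I$, create an item with set $F$ and label
$$(z(i),\ \text{block of }i,\ |F|,\ I).$$
An item is indexed by $i$ and its serial number among the items of $i$, with unused numbers receiving a dummy label. There are $\tilde O(n)$ items, and each is computable in $\tilde O(1)$ time by Fact 1. We apply Lemma 4 to them.

Given $P$, consider each distinct centre $z\le n-m+1$. If $d_H(P,T_z^m)>33k$, then no covered position with $z(i)=z$ is within distance $k$ of $P$, and we skip $z$. Otherwise, $Q=E(P,T_z^m)$ has size at most $66k\le D$. We query $Q$ with every label whose centre is $z$ and whose dyadic interval contains $m$.

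Each covered position $i$ with $z(i)=z$ contributes exactly one item to these queries, and no other position contributes. By (3), this item satisfies $|F\triangle Q|=2d_H(P,T_i^m)$. The histograms thus give the required counts.

We make $\tilde O(W^5\cdot n/W^{11})$ queries, and their values $N_\Lambda$ sum to at most $n$. Lemma 4 yields the time bound. ∎

## 5 The case of isolated positions

Let $h=\lceil k/b\rceil\le 2k/b$. Independently for each offset $a\in[1..n]$, draw a uniform colour in $[1..h]$ and a uniform vector $v_a\in\mathbb F_2^{b+1}$.

A colour $\chi$ and a nonzero vector $u\in\mathbb F_2^{b+1}$ define a *mask*: the set of offsets $a$ of colour $\chi$ with $\langle u,v_a\rangle=1$. There are $\tilde O(W)$ masks. A fixed mask contains each offset independently with probability $1/(2h)$. To *mask* a string is to replace its letters at all offsets outside the mask by a blank.

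**Lemma 6** (cf. [26])**.** Let $U,V$ be strings of the same length, at most $n$.

1. If $d_H(U,V)\le k$, then $U$ and $V$ agree on some mask.
2. If $d_H(U,V)>16k$, then they agree on a fixed mask with probability at most $W^{-5}$.

*Proof.* In the first case, some colour $\chi$ has at most $b$ mismatch offsets. Some nonzero $u$ is orthogonal to all their vectors, and the mask $(\chi,u)$ contains no mismatch. In the second case, the probability is at most $\exp(-16k/(2h))\le e^{-4b}\le W^{-5}$. ∎

**Lemma 7.** In $\tilde O(nW^3)$ further expected time and $O(n)$ space, one can build a structure that, given a preprocessed pattern $P$, lists all isolated positions $i$ with $d_H(P,T_i^m)\le k$ in $\tilde O(n/W)$ expected time.

*Proof.* For each $i$, split the interval $(\lambda(i)..n-i+1]$ into $O(\log n)$ dyadic intervals. For each of these intervals $I$ and each mask $\mu$, create the key
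$$(\mu,\ I,\ T[i..]\text{ masked by }\mu).$$
We store these $\tilde O(nW)$ keys using Lemma 3 with $V=W$.

To compare two masked strings, we list the mismatches of the original strings until one falls in the mask or a string ends. More than $\lceil40h\ln n\rceil$ mismatches are needed with probability at most $n^{-20}$. So, with probability at least $1-n^{-10}$, all comparisons among $P$ and the suffixes of $T$ take $\tilde O(1)$ time, for all masks. Otherwise, a comparison takes $O(n)$ time, which has a negligible effect on the expectations.

Given $P$, we go through all masks $\mu$ and all dyadic intervals $I\ni m$. We list the keys that start with $\mu$, $I$ and the masked $P$. We verify each listed position using Fact 1 and discard duplicates. By the first part of Lemma 6, all required positions are found.

It remains to bound the number of listed keys. Let
$$S=\{i:d_H(P,T_i^m)\le16k\}.$$
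If $S$ contains a centre, then all of $S$ is covered, by the triangle inequality. Hence the expected number of isolated positions in $S$ is at most
$$|S|\,(1-|S|/n)^{W^5}\le n/W^5.$$
By the second part of Lemma 6, each mask also lists at most $n/W^5$ positions outside $S$ in expectation. There are $\tilde O(W)$ masks, and a table query costs $\tilde O(W^3)$. The expected time is therefore $\tilde O(W^4+n/W)=\tilde O(n/W)$. ∎

## 6 Main Result

**Theorem 8.** Fix $\gamma\in(0,\frac12]$ and let $2\le c\le\log n$. For some $\varepsilon=\Omega(1/(c\log c)^2)$, every text of length $n$ has an index of $O(n)$ words with the following properties.

- It is built in $O(n^{1+\gamma})$ expected time and $O(n)$ space.
- Given a pattern of length $m$, it counts the occurrences with exactly $d$ mismatches, for all $d\le c\log n$, in $\tilde O(m+n^{1-\varepsilon})$ expected time.
- The occurrences for any such $d$ can then be reported in $O(n^\gamma)$ time each.

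*Proof.* Choose $\varepsilon$ so that $n^{-\varepsilon}=\max(1/W,\rho/2)$. By (1), $\varepsilon=\Omega(1/(c\log c)^2)$. If $\rho>\frac12$, then $n^{1-\varepsilon}=\Theta(n)$, and we simply check every position using Fact 1.

Otherwise, we choose the centres and build the structures of Lemmas 5 and 7. This takes $\tilde O(nW^5)=O(n^{1+\gamma})$ expected time. A query preprocesses $P$ by Fact 1, counts the covered occurrences, and lists the isolated ones. Its expected time is $\tilde O(m+n/W+\rho n)$.

To report covered occurrences, we scan the blocks with a nonzero count. A block takes $\tilde O(W^{11})=O(n^\gamma)$ time and contains at least one occurrence. ∎

**Theorem 9.** Let $2\le c\le\log n$. For every $k\le c\log n$, the $\mathrm{LCF}_k$ problem can be solved in $O(n)$ space and
$$\tilde O\big(n^{2-\Omega(1/(c\log c)^2)}\big)$$
expected time. Within the same bounds one can find, for every suffix of $Y$, its longest prefix that occurs in $X$ with at most $k$ mismatches.

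*Proof.* Index $X$ with $\gamma=\frac12$, and preprocess all of $Y$ once by Fact 1. The term $\tilde O(m)$ in Theorem 8 comes only from this preprocessing. So any factor of $Y$ can now be queried in $\tilde O(n^{1-\varepsilon})$ expected time.

For each suffix of $Y$, we binary search for the longest prefix that has an occurrence. The counts are always correct, so the sequence of $O(n\log n)$ queries does not depend on the random bits. The greatest length found is $\mathrm{LCF}_k(X,Y)$, and one reporting query gives the factor of $X$. ∎

The saving is polynomial for every $k=O(\log n)$. It exceeds every power of $\log n$ for $k\le\log^{3/2-\eta}n$, where $\eta>0$ is any constant.

**Remark.** Querying all length-$m$ factors of the text solves the $k$-mappability problem within the bounds of Theorem 9.

Theorem 8 also applies to a dictionary of equal-length strings: we tag each letter with its coordinate and concatenate the strings. For $N$ points in dimension $O(\log N)$, this gives online exact Hamming nearest-neighbour search in near-linear space and $N^{1-\Omega(1)}$ expected query time. The closest earlier results known to us are the offline algorithms [2, 3] and Chan's online structure for orthogonal range searching [8].

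## 7 Arbitrary $k$

From now on, $k\ge1$ is unrestricted, and the parameters of Section 2 are no longer in force. We use the following result of Charalampopoulos, Kociumaka and Wellnitz, with its string primitives implemented as in [22].

**Fact 10** ([12])**.** After $\tilde O(n)$-time preprocessing of $X$ and $Y$, the following holds for any factors $P,T$ with $k\le |P|$ and $|T|\le\frac32|P|$. The $k$-mismatch occurrences of $P$ in $T$ can be computed in $\tilde O(k^2)$ time, as disjoint arithmetic progressions. Moreover, at least one of the following is true:

- there are $O(k)$ occurrences;
- there is a primitive string $U$ with $|U|\le|P|/(128k)$ such that $P$ has fewer than $2k$ mismatches with a prefix of $U^\infty$.

**Theorem 11.** The $\mathrm{LCF}_k(X,Y,\ell)$ problem can be solved in $\tilde O(n+(nk/\ell)^2)$ time.

*Proof.* If $\ell<4k$, the quadratic algorithm suffices. Otherwise, by binary search over the lengths from $\ell$ to $n$, it is enough to decide whether there is a *solution*: a pair $(i,j)$ with $d_H(X_i^\ell,Y_j^\ell)\le k$. We call these two factors its *windows*, and $j-i$ its *diagonal*.

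Cut $X$ into blocks of length $h=\lfloor\ell/2\rfloor$, so that every window contains a whole block. Cut the positions of $Y$ into ranges of $\lceil h/2\rceil$ positions. Fix a block $P=X_x^h$ and a range $R$. We look for a solution that contains $P$ and aligns it with a factor starting in $R$. There are $O((n/\ell)^2)$ pairs $(P,R)$, and we spend $\tilde O(k^2)$ time on each.

A single diagonal can be *tested* in $O(k)$ time, by listing the $k+1$ nearest mismatches on each side of $x$. We compute the set $\mathcal O$ of $k$-mismatch occurrences of $P$ starting in $R$. In the first case of Fact 10, we test all their diagonals.

Assume the second case, and let $q=|U|$. We find $U$ once per block, in $\tilde O(h)$ time, as follows. Among $4k$ disjoint pieces of $P$ of length $\lfloor h/(4k)\rfloor$, more than half match the periodic string exactly, and these have shortest period $q$. This determines $q$. Majority votes in the residue classes modulo $q$ then determine $U$.

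All elements of $\mathcal O$ are congruent modulo $q$. Indeed, two occurrences overlap in at least $h/2$ positions, where the two corresponding copies of $U^\infty$ differ fewer than $6k$ times. If the copies were out of phase, primitivity would force at least $\lfloor h/(2q)\rfloor\ge64k$ differences.

Let $o_1=\min\mathcal O$ and $o_2=\max\mathcal O$. Extend $U$ periodically in both directions, from $x$ in $X$ and from $o_1$ in $Y$. A *defect* is a position where a string differs from this extension. The two extensions agree on the *admissible* diagonals, those congruent to $o_1-x$ modulo $q$. Every solution we seek lies on one of them.

The *cores* $X[x..x+h)$ and $Y[o_1..o_2+h)$ contain $O(k)$ defects. Extend each core in each direction until it gains $2k$ defects or reaches the end of its string, and call the result a *zone*. Each defect is found with $O(1)$ LCP queries, on reversed strings when moving left. We compare the next $q$ letters with a defect-free piece of $P$, and then compare the string with its own shift by $q$.

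A *collision* is a pair of zone defects, one in $X$ and one in $Y$, on an admissible diagonal. There are $O(k^2)$ collisions, so only $O(k)$ diagonals have at least $k$ of them. We test all these diagonals.

*Claim. Every remaining solution that we seek has both windows inside the zones.*

Suppose that a window leaves its zone, say on the right. Walk right along the diagonal from the aligned copies of $P$ until the first of the two zones ends. The windows continue beyond this point, so that zone did not stop at the end of its string. The walk has therefore passed $2k$ of its defects while staying inside both zones. Each of these defects is a mismatch or belongs to a collision. So the diagonal has at least $k$ collisions, which proves the claim.

For windows inside the zones and on an admissible diagonal, we have
$$d_H(X_i^\ell,Y_j^\ell)=A(i)+B(j)-C(i,j).$$
Here $A(i)$ and $B(j)$ count the defects in the windows. The term $C(i,j)$ is a sum over the collisions on this diagonal within the windows. A collision contributes $2$ if its letters are equal, and $1$ otherwise.

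Partition the possible values of $i$ into $O(k)$ intervals on which the set of defects in the window is constant. Do the same for $j$. A pair of intervals is a *cell*. It has a fixed value $A+B$ and meets an interval of diagonals. If a cell of value at most $k$ meets an admissible diagonal, we have a solution. This check takes $O(k^2)$ time and covers the case $C=0$.

On a diagonal with $u\ge1$ collisions, the $i$-intervals form at most $2u+1$ consecutive runs on which $C$ is constant. There are $O(k^2)$ runs in total. For each run, we need the least value of a cell that meets the diagonal and whose $i$-interval belongs to the run.

Build a balanced binary tree over the $i$-intervals. At each node, store the step function that maps a diagonal to the least value of a cell that meets it and whose $i$-interval is below the node. Each cell belongs to $O(\log(2k))$ nodes, so sweeping constructs all these functions in $\tilde O(k^2)$ time. A run is then handled by $O(\log(2k))$ binary searches. ∎

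The next theorem shows that this bound has the right exponent whenever it is superlinear. The case $\kappa=\lambda=0$ is the lower bound of [23].

**Theorem 12.** Assume the OV conjecture. Let $0\le\kappa\le\lambda<1$ with $\theta=1+\kappa-\lambda>\frac12$. For every $\eta>0$ there is $c$ such that no $O(n^{2\theta-\eta})$-time algorithm solves all instances of $\mathrm{LCF}_k(X,Y,\ell)$ with $k\le cn^\kappa\log n$ and $\ell\ge n^\lambda$.

*Proof.* We may assume that $2\theta-\eta\ge1$. Take an OV instance $u_1,\dots,u_N$ and $v_1,\dots,v_N$, in the dimension that the conjecture provides for $\eta/2$. Append to each $u$ its complement $\bar u$, and pad each $v$ with zeros. Inner products are unchanged, the dimension is $d=O(\log N)$, and each $u$ has $d/2$ ones.

Let $\alpha$ replace every $0$ by $\mathtt a$, and let $\beta$ replace every $0$ by $\mathtt b$. Define gadgets of length $14d$:
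$$G(u)=1^{3d}\,\alpha(u)\,1^{3d}\ \mathtt a^{3d}\,\alpha(u)\,\mathtt a^{3d},\qquad H(v)=1^{3d}\,\beta(\bar v)\,1^{3d}\ \mathtt b^{3d}\,\beta(v)\,\mathtt b^{3d}.$$
When two gadgets are aligned, the padding gives $6d$ mismatches. The two vector parts give $d/2+\langle u,v\rangle$ and $d-\langle u,v\rangle$ mismatches. The total is always $15d/2$.

For an integer $L\ge1$, set
$$X_0=G(u_1)^L\,G(u_1)\cdots G(u_N),\qquad Y_0=H(v_1)^L\,H(v_1)\cdots H(v_N),$$
$$\ell_0=14dL+7d,\qquad k=(15L+1)d/2.$$
Consider windows of length $\ell_0$ that start at the same offset $s\in(-7d..7d]$ from gadget boundaries.

- If $|s|\le3d$, their distance is $k+|s|+\langle u,v\rangle$, where $u$ and $v$ belong to the gadgets in which the windows end. Every pair $(u_i,v_j)$ arises in this way with $s=0$.
- If $|s|>3d$, the padding gives at least $6dL+|s|-d$ mismatches. The windows contain at least $L-1$ whole gadgets, so the vector parts give at least $3d(L-1)/2$. The total exceeds $k$.

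Hence such windows at distance at most $k$ exist if and only if there is an orthogonal pair.

To obtain $X$ and $Y$, insert $\tau-1$ copies of a filler letter after every letter. Then tag each letter with its position modulo $14d\tau$. Let $\ell=\tau\ell_0>k$. Windows of length $\ell$ with different initial tags mismatch everywhere. Windows with equal initial tags contain exactly $\ell_0$ original letters each, aligned as above. Thus $\mathrm{LCF}_k(X,Y)\ge\ell$ if and only if there is an orthogonal pair.

Finally, choose
$$n=\lceil(N\log^2N)^{1/\theta}\rceil,\qquad L=\lceil n^\kappa\rceil,\qquad \tau=\lceil n^{\lambda-\kappa}\rceil.$$
For large $N$, the strings have length $14d\tau(N+L)\le n$. Also $k=O(n^\kappa\log n)$ and $\ell\ge n^\lambda$. The supposed algorithm would solve OV in $\tilde O(N^{2-\eta/\theta})=O(N^{2-\eta/2})$ time, a contradiction. ∎

For $\kappa=\lambda=0$, these instances are decided by $n$ index queries with patterns of length $O(\log n)$. So, under the OV conjecture, the saving in the exponent must tend to zero as $c$ grows, in both Theorem 8 and Theorem 9.

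## Appendix: Proof of Lemma 3

If $M\le n$, we store the sorted order explicitly. Otherwise, pad $M$ to a power of two and set $g=\lceil M\log M/n\rceil=\tilde O(V)$. For large $n$ we have $M\ge4g^2$ and $g^2\log M=O(n)$.

**Buckets.** Sample $\lceil3(M/g)\ln M\rceil=O(n)$ indices and sort them by their keys. They cut the sorted order into *buckets*, with a new bucket starting at each sample. With probability at least $1-M^{-2}$, every $g$ consecutive keys include a sample, and then every bucket has at most $g$ elements.

The bucket number $f(x)$ of an index $x$ is found by binary search in $\tilde O(1)$ time. One pass over all indices computes the bucket sizes, and we store their prefix sums. We resample if some size exceeds $g$. Both rank and select now reduce to listing and sorting one bucket. It remains to invert $f$.

**Chains.** One *round* draws independent functions $h_1,\dots,h_{g-1}$ from a pairwise independent family mapping bucket numbers to $[1..M]$. It creates $s=\lfloor M/(4g^2)\rfloor$ chains $x_1,\dots,x_g$. Each chain has an independent uniform start $x_1$, and
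$$x_{j+1}=h_j(f(x_j)).$$
A chain is *retained* if no other chain of the round has the same end value $f(x_g)$. We store the start of each retained chain under its end value.

To invert $y$, try each $j\in[1..g]$. Assume that $y=f(x_j)$ and compute the resulting end value. If a chain is stored under this value, replay it and output its elements $x$ with $f(x)=y$. This takes $\tilde O(g^2)$ time and finds every preimage of $y$ that lies on a retained chain.

**Claim.** A fixed index $x$ lies on a retained chain of a round with probability at least $1/(16g)$.

*Proof.* Given all earlier steps of all chains, the $j$-th element of any one chain is uniform. For two chains whose $f$-values have not yet coincided, the $j$-th elements are also independent.

Fix a chain and a step $j$. The event $x_j=x$ has probability $1/M$. Fix also a second chain and a step $j'$. The probability that $x_j=x$ and that the $f$-values of the two chains first coincide at step $j'$ is at most $g/M^2$. This follows from the preceding paragraph whether $j'<j$, $j'=j$ or $j'>j$, because buckets have at most $g$ elements. Summing over the second chain and over $j'$, we get
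$$\Pr[x_j=x\text{ and the chain is retained}]\ge\frac1M-\frac{sg^2}{M^2}\ge\frac3{4M}.$$

There are $sg$ such events. Two of them with the same step are disjoint, since the two chains would merge. Two with different steps have joint probability at most $1/M^2$. Let $p=sg/M\in[\frac1{8g},\frac1{4g}]$. By Bonferroni's inequality, the union of the events has probability at least $\frac34p-\frac12p^2\ge\frac1{16g}$. ∎

We use $\lceil32g\ln M\rceil$ independent rounds. With probability at least $1-1/M$, every index lies on a retained chain. We check this by inverting every bucket number and comparing the number of distinct preimages with the bucket size. If the check fails, we draw the rounds again.

The rounds occupy $O((s+g)g\log M)=O(n)$ words. An inversion takes $\tilde O(g^3)=\tilde O(V^3)$ time. The construction is dominated by the $O(n)$ inversions of the check, so it takes $\tilde O(nV^3)$ expected time and $O(n)$ space. ∎
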